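# Constant Regret on Every Time Window in General-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Does self-play keep regret small throughout a repeated game, or only on average from its first round? Several uncoupled dynamics now have horizon-independent regret in $n$-player general-sum games, but these bounds concern sums that start at round one. Later play can be far from equilibrium: Optimistic Hedge can suffer regret $\Omega(T)$ on the last quarter of $T$ rounds. We give a deterministic uncoupled rule under which a player with $d_i$ actions has regret $O(n^4\log n\log d_i)$ on *every* window of consecutive rounds, whatever its length and position. Against a moving comparator of path length $P$, the bound grows by a factor $1+P$. Up to these size factors, any $W$ consecutive rounds form an $O(1/W)$-coarse correlated equilibrium, and the $K$-switching regret is $O(K)$, compared with the earlier $O(K^{3/4}T^{1/4})$. The key step is a decentralized procedure that meets, after finitely many queries, a separate relative-error condition on the implicit mirror step of each player. The players answer these queries by extrapolating from vanishing perturbations of their actual play.

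## 1 Introduction

No-regret learning lets players who know only their own losses approach equilibrium. If all regrets are sublinear, the time average of play approaches the set of coarse correlated equilibria (CCE) (Moulin and Vial, 1978; Hart and Mas-Colell, 2000).

Regret grows as $\sqrt T$ against an adversary, but much more slowly in self-play. Daskalakis et al. (2021) proved a polylogarithmic bound for Optimistic Hedge, and Ha (2026a) reduced it to $O(\sqrt n\log d\log T)$. Several dynamics now remove the horizon altogether (Liu et al., 2026; Abbadi et al., 2026; Soleymani and Piliouras, 2026; Ha, 2026b; Ha and Luo, 2026).

All of these results count regret from the first round. A player can satisfy them by collecting negative regret early and spending it later, so they say little about how the game is being played now. We cannot ask each single round to be near equilibrium, since that amounts to finding a Nash equilibrium, which is PPAD-hard (Chen et al., 2009). We can ask it of each short stretch of rounds.

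> *Can uncoupled players keep their regret below one constant on every window of consecutive rounds, forever?*

**Contributions.** We show that they can.

1. **Constant regret on every window.** Our rule has window regret $O(n^4\log n\log d_i)$, and dynamic regret linear in the comparator's path length. The bound holds whatever happened before the window. For finite games it answers a question of Anagnostides et al. (2023) on switching regret, with no logarithmic loss in the horizon.
2. **A finite procedure for clairvoyant play.** Implicit mirror steps have constant window regret, but they require the next loss vector. Fixed-point iteration only approximates them, and its errors accumulate over time. We show that $n(n+2)$ simultaneous queries suffice to make each player's prediction error smaller than that player's own move. The mirror inequality then holds for every player with no remainder.

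Sections 2 and 3 give the background and the rule. Section 4 states the results, and Section 5 contains the main argument.

## 2 Related work

**Fast rates from the first round.** Fast self-play began with zero-sum games (Daskalakis et al., 2011; Rakhlin and Sridharan, 2013) and reached general games with Syrgkanis et al. (2015). One line of work studies the smoothness of Optimistic Hedge (Daskalakis et al., 2021; Ha, 2026a,b). With a fixed step size, any horizon-independent bound for that algorithm must be exponential in the size of the game once there are three players (Dagan et al., 2026). A second line modifies the dynamics, typically by slowing down players whose regret is very negative (Farina et al., 2022a; Liu et al., 2026; Abbadi et al., 2026). The best constant bound is $O(\sqrt n\log d)$ (Soleymani and Piliouras, 2026; Ha and Luo, 2026). Mai (2026) obtains constant swap regret.

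**Windows and moving comparators.** Switching, dynamic and window regret are standard in adversarial learning (Herbster and Warmuth, 1998; Zinkevich, 2003; Hazan and Seshadhri, 2009; Daniely et al., 2015). In that setting, regret $O(\sqrt{W\log(dT)})$ is attainable on all windows of length $W$ within $[1,T]$ (Jun et al., 2017). The closest result for self-play in general-sum games is by Anagnostides et al. (2023). They prove that optimistic gradient descent has individual $K$-switching regret $O(K^{3/4}T^{1/4})$, and ask whether $\widetilde O(K)$ is possible. Cai et al. (2024) show that the long memory of Optimistic Hedge slows its last iterate even in zero-sum games.

**Clairvoyant updates.** The conceptual prox method of Nemirovski (2004) takes an implicit mirror step. Piliouras et al. (2022) approximate such steps in games by a logarithmic number of fixed-point iterations, and bound regret on a subsequence of rounds; see also Farina et al. (2022b). Relative-error criteria for proximal steps appear in Solodov and Svaiter (1999). Nemirovski's mirror-prox method meets such a criterion after two queries, but only for the *sum* over players. We need it for each player. Our extrapolation relies on multilinearity, as do the predictors of order about $n$ in Liu et al. (2026) and Abbadi et al. (2026).

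**Table 1.** Individual regret in self-play, with $d=\max_i d_i$. A dash means that we know of no window bound.

| Reference | Rounds $1,\dots,T$ | Worst window in $[1,T]$ |
|---|---|---|
| Ha (2026a), Optimistic Hedge | $O(\sqrt n\log d\log T)$ | $\Omega(T)$ (Proposition 8) |
| Ha (2026b), Optimistic Hedge | $O_{n,d}(1)$ | $\Omega(T)$ (Proposition 8) |
| Liu et al. (2026) | $O(n^{21}\log^4 d)$ | – |
| Abbadi et al. (2026) | $O(n^3\log^2 d)$ | – |
| Soleymani and Piliouras (2026); Ha and Luo (2026) | $O(\sqrt n\log d)$ | – |
| **This work** | $O(n^4\log n\log d)$ | $O(n^4\log n\log d)$ |

## 3 Preliminaries

**Notation.** There are $n\ge2$ players. Player $i$ has $d_i\ge2$ actions, a loss function with values in $[0,1]$, and mixed strategies in the simplex $\Delta_{d_i}$. For a mixed profile $x$, the vector $\ell_i(x)\in[0,1]^{d_i}$ lists the expected losses of player $i$'s actions. It does not depend on $x_i$ and is affine in each other $x_j$. Changing one player's strategy at a time gives

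$$\|\ell_i(x)-\ell_i(x')\|_\infty\le\sum_j\|x_j-x_j'\|_1. \tag{1}$$

In round $t$, the players simultaneously choose $x^t$. Player $i$ incurs $\langle\ell_i^t,x_i^t\rangle$, where $\ell_i^t=\ell_i(x^t)$. The usual model reveals $\ell_i^t$ to player $i$ exactly. We need only an observation $\tilde\ell_i^t$ with

$$\|\tilde\ell_i^t-\ell_i^t\|_\infty\le(6t^2)^{-n}, \tag{2}$$

so $O(n\log(t+1))$ bits per coordinate suffice. A player knows $n$, the round number and its own observations, and nothing else. Its own computations are in real arithmetic.

**Definition (Window and dynamic regret).** A *window* is a finite set $I$ of consecutive rounds. For comparators $u=(u^t)_{t\in I}$ in $\Delta_{d_i}$, let

$$\operatorname{Reg}_i(I,u)=\sum_{t\in I}\langle\ell_i^t,x_i^t-u^t\rangle,\qquad P(u)=\sum_{t,\,t+1\in I}\|u^{t+1}-u^t\|_1.$$

The *window regret* $\operatorname{Reg}_i(I)$ is the maximum of $\operatorname{Reg}_i(I,u)$ over constant sequences $u$.

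**Definition (Coarse correlated equilibrium).** A distribution over action profiles is an $\varepsilon$-CCE if no player lowers its expected loss by more than $\varepsilon$ by playing a fixed action instead.

By multilinearity, the mixture $\sum_tw_t\bigotimes_jx_j^t$ is an $\varepsilon$-CCE exactly when

$$\sum_tw_t\langle\ell_i^t,x_i^t-u\rangle\le\varepsilon\qquad\text{for all $i$ and all }u\in\Delta_{d_i}. \tag{3}$$

**Mirror steps.** Entropy lets probabilities become so small that they take unboundedly long to recover. We use a power regularizer, in the style of the $p$-norm algorithms (Gentile, 2003). Set

$$L_i=\max\{1,\log d_i\},\qquad q_i=1+\frac1{L_i},\qquad \psi_i(x)=\frac{eL_i}{q_i}\sum_ax_a^{q_i}.$$

Let $D_i(u,z)=\psi_i(u)-\psi_i(z)-\langle\nabla\psi_i(z),u-z\rangle$, and define

$$\Pi_i(z,m)=\arg\min_{x\in\Delta_{d_i}}\{\eta\langle m,x\rangle+D_i(x,z)\}.$$

The coordinates of $\Pi_i(z,m)$ are $\big[z_a^{1/L_i}+(\lambda-\eta m_a)/(eL_i)\big]_+^{L_i}$, where the scalar $\lambda$ makes them sum to one.

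**The learning rule.** The parameters are

$$H=\sum_{r=1}^n\frac1r,\qquad \eta=\frac1{24nH},\qquad B=n^2(n+2)+1,\qquad \epsilon_b=b^{-2}.$$

Time is divided into blocks of $B$ rounds. In block $b=1,2,\dots$, player $i$ holds a *committed strategy* $y_i^b$ and an *anchor* $z_i^b$. Both start uniform. During the block, the player stays close to $y_i^b$ and works out $y_i^{b+1}$.

> **Algorithm 1** (player $i$, block $b$).
>
> 1. Play $y_i^b$ for one round. Call the observed vector $g_i^b$, and set $z_i^{b+1}=\Pi_i(z_i^b,g_i^b)$.
> 2. Run Negotiate$(z_i^{b+1},\epsilon_b)$, carrying out each query by Probe. Its output is $y_i^{b+1}$.
>
> **Probe$(v_i)$.** For $r=0,\dots,n-1$, play $y_i^b+s_r(v_i-y_i^b)$ for one round, where $s_r=r\epsilon_b/n$. Return the sum of the $n$ observed vectors with weights $c_r=\prod_{r'\ne r}\frac{1-s_{r'}}{s_r-s_{r'}}$.
>
> **Negotiate$(z_i,\tau)$.** Start *passive*, with $v_i=z_i$. For stages $k=1,\dots,n$:
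>
> - *Offer step.* Query with $v_i$ and receive $\hat g_i$. If passive, set $m_i=\hat g_i$ and $v_i=\Pi_i(z_i,m_i)$, and become *active*.
> - *Review step, repeated $n+1$ times.* Query with $v_i$ and receive $\hat g_i$. If active and
> $$\eta\|\hat g_i-m_i\|_\infty>\frac{k}{2n}\big(\|v_i-z_i\|_1+\tau\big),$$
> then *withdraw*: reset $v_i=z_i$ and become passive.
>
> Output $v_i$.

A negotiation makes $n(n+2)$ queries of $n$ rounds each, so the block has exactly $B$ rounds. A player stores a constant number of vectors in $\mathbb R^{d_i}$.

## 4 Main result

Define

$$\Gamma_i=\frac{5BL_i}{\eta}=O(n^4\log n\log d_i).$$

**Theorem 1 (Constant regret on every window).** *Let $I$ be any window. Suppose that during $I$ the game is fixed, all players follow Algorithm 1, and the observations satisfy (2). The strategies and vectors stored at the start of $I$ may be arbitrary. Then every player $i$ and every comparator sequence $u$ satisfy*

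$$\operatorname{Reg}_i(I,u)\le\Gamma_i\,\big(1+P(u)\big).$$

*In particular, $\operatorname{Reg}_i(I)\le\Gamma_i$.*

The case $I=[1,T]$ is horizon-independent external regret. For any fixed number of players, its order $O(\log d_i)$ matches the best known bound. The same constant now holds from every starting round. Write $\Gamma=\max_i\Gamma_i$.

**Corollary 2 (Equilibrium in every window).** *In self-play of a fixed game, the average play over any $W$ consecutive rounds is a $(\Gamma/W)$-CCE. More generally, for any unimodal probability weights $(w_t)$, the mixture $\sum_tw_t\bigotimes_jx_j^t$ is a $(\Gamma\max_tw_t)$-CCE.*

An observer who arrives at any time therefore sees an $\varepsilon$-CCE after $\lceil\Gamma/\varepsilon\rceil$ rounds. The corollary also covers impatient players. For every discount factor $\beta<1$ and every starting date, the normalized discounted regret is at most $\Gamma(1-\beta)$.

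**Corollary 3 (Switching comparators and changing games).** *Let all players follow Algorithm 1. Suppose $[1,T]$ splits into $K$ windows, on each of which the game and the comparator are constant. Then $\operatorname{Reg}_i([1,T],u)\le K\Gamma_i$. The players need not know $K$ or the switching times.*

For a fixed finite game, this gives the linear dependence on $K$ asked for by Anagnostides et al. (2023). The usual safeguard adds protection against adversaries.

**Corollary 4 (Adversarial losses).** *Assume exact feedback. Algorithm 1 has a modification that plays identically in self-play of a fixed game. Against arbitrary loss vectors in $[0,1]^{d_i}$, it satisfies $\operatorname{Reg}_i(I)\le\Gamma_i+O\big(\sqrt{|I|\log(d_iT)}\big)$ for all $T$ and all windows $I\subseteq[1,T]$.*

## 5 Proof Overview

We first identify a condition on a profile that makes every player's regret telescope. We then show that probes answer queries, and that negotiation finds such a profile.

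### 5.1 Reduction to a Relative-Error Condition

The following facts about mirror steps are standard. Part (c) is the mirror-prox inequality of Nemirovski (2004). Appendix B proves them for our regularizer.

**Lemma 5 (Mirror steps).** *Fix a player and drop its index. Let $z,u,u'\in\Delta_d$ and $m,g\in\mathbb R^d$, and put $y=\Pi(z,m)$ and $z^+=\Pi(z,g)$. Then:*

*(a) $\frac12\|u-z\|_1^2\le D(u,z)\le eL$, and $|D(u,z)-D(u',z)|\le eL\|u-u'\|_1$.*

*(b) $\|y-z^+\|_1\le\eta\|m-g\|_\infty$.*

*(c) $\eta\langle g,y-u\rangle\le D(u,z)-D(u,z^+)+\frac12\big(\eta^2\|g-m\|_\infty^2-\|y-z\|_1^2\big)$.*

Think of $m$ as the predicted loss and $g$ as the actual loss. By (a), the divergences in (c) telescope to a constant on every window. The last term of (c) is nonpositive when

$$\eta\|g-m\|_\infty\le\|y-z\|_1. \tag{4}$$

We thus want a profile at which (4) holds for all players at once. This is demanding for a player who barely moves while its opponents move a lot. That player's prediction must be almost exact, however small its move is.

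### 5.2 Answering Queries by Extrapolation

Along a line through the committed profile, each loss vector is a polynomial of degree at most $n-1$. Its values on an arbitrarily short segment determine it.

**Lemma 6 (Probes).** *Suppose the game is fixed in block $b$, the observations satisfy (2), and every player $j$ runs Probe$(v_j)$. Then the vector $\hat g_i$ returned to player $i$ satisfies $\|\hat g_i-\ell_i(v)\|_\infty\le\epsilon_b/6$.*

The players can therefore evaluate a profile that they never play. Since $\sum_b\epsilon_b<\infty$, the perturbations add only a constant to the regret.

### 5.3 The Negotiation Lemma

Any fixed number of fixed-point iterations leaves an error proportional to the *largest* move, which does not give (4) for small movers.

Suppose, however, that the players could compare the moves they wish to make. The largest mover could commit first, as in the Gauss–Southwell rule of coordinate descent. Later moves would disturb its loss by only a small multiple of its own move. The next largest mover would see the exact effect of the first and commit in turn. After $n$ steps everyone would satisfy (4).

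Uncoupled players cannot make these comparisons. Instead they all make offers, and those whose predictions fail withdraw. Repeated reviews remove offers that were justified only by other withdrawn offers. The tolerance grows with the stage, so a large mover that has passed cannot be dislodged much later by a tiny move.

**Lemma 7 (Negotiation).** *Let $\tau\ge0$, and let each player $i$ run Negotiate$(z_i,\tau)$. Suppose every query at a profile $v$ returns answers with $\|\hat g_i-\ell_i(v)\|_\infty\le\tau$. Then the last query is made at the output profile $v$, and every player $i$ satisfies*

$$v_i=\Pi_i(z_i,m_i),\qquad \eta\|\hat g_i-m_i\|_\infty\le\tfrac12\big(\|v_i-z_i\|_1+\tau\big),$$

*where $\hat g_i$ is its last answer.*

With exact answers and $\tau=0$, this is (4) with no additive error. The parameter $\tau$ serves only to absorb the noise allowed by (2).

### 5.4 Proof of the Negotiation Lemma

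Put $\theta_k=k/(2n)$, and let $\sigma_j=\|v_j-z_j\|_1+\tau$ be the current *size* of player $j$'s move. An active player passes a review in stage $k$ exactly when $\eta\|\hat g_j-m_j\|_\infty\le\theta_k\sigma_j$.

Let $F_0=\emptyset$. For $1\le k\le n$, let $F_k$ be the set of players who never withdraw in stages $k,\dots,n$. Then $F_k\subseteq F_{k+1}$. Everyone is active after an offer step, so a member of $F_k$ keeps the same $m_j$ and $v_j$ from the offer step of stage $k$ to the end.

**Claim.** *If $k\le|F_k|<n$, then $|F_{k+r}|\ge|F_k|+r$ for some $r$ with $1\le r\le n-|F_k|$.*

The claim implies the lemma. Start at $k=0$ and apply it repeatedly. This preserves $k\le|F_k|$ and ends with $|F_k|=n$ for some $k\le n$. Hence nobody withdraws in stage $n$. The last query is then made at the output, and every player passes it with $\theta_n=1/2$.

We prove the claim in three steps.

**Step 1: choose a reference query.** If $k\ge1$, stage $k$ has $n+1$ reviews, and each player withdraws at most once in the stage. Some review therefore has no withdrawal; call it the *reference query*. If $k=0$, take the very first query, at which everyone is passive. In both cases,

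$$\eta\|\hat g_j-m_j\|_\infty\le\theta_k\sigma_j\quad\text{for every player $j$ active at the reference query.} \tag{5}$$

From this query on, the members of $F_k$ do not move.

Let $N$ be the nonempty set of players outside $F_k$. Let $p$ be the profile in which the members of $F_k$ use their final strategies and the members of $N$ use their anchors. For $j\in N$, define

$$\mu_j=\|\Pi_j(z_j,\ell_j(p))-z_j\|_1+\tau,\qquad S=\sum_{j\in N}\mu_j.$$

Thus $\mu_j$ is the size of the move that $j$ would make in response to $p$. The numbers $\mu_j$ and $S$ are fixed, whereas the sizes $\sigma_j$ and their sum $\Sigma=\sum_{j\in N}\sigma_j$ change during the procedure.

By (1) and the accuracy of the answers, every query from the reference query on satisfies

$$\|\hat g_j-\ell_j(p)\|_\infty\le\sum_{l\in N}\|v_l-z_l\|_1+\tau\le\Sigma\qquad(j\in N). \tag{6}$$

A passive $j\in N$ has $\sigma_j=\tau\le\mu_j$. For an active $j\in N$, Lemma 5(b) gives

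$$|\sigma_j-\mu_j|\le\eta\|m_j-\ell_j(p)\|_\infty. \tag{7}$$

**Step 2: bound all later moves.** At the reference query, (5)–(7) and $\theta_k\le1/2$ give

$$\sigma_j\le\mu_j+\tfrac12\sigma_j+\eta\Sigma\qquad(j\in N).$$

Hence $\sigma_j\le2\mu_j+2\eta\Sigma$. Summing over $N$ and using $\eta n\le1/6$ gives $\Sigma\le2S+\Sigma/3$, so $\Sigma\le3S$. Therefore

$$\sigma_j\le2\mu_j+6\eta S\qquad(j\in N). \tag{8}$$

Inequality (8) persists to the end of the procedure. Indeed, suppose it holds at some query. Then $\Sigma\le2S+6\eta nS\le3S$, and (6) gives

$$\|\hat g_j-\ell_j(p)\|_\infty\le3S\qquad(j\in N). \tag{9}$$

After that query, a player in $N$ either stays as it is, withdraws, or makes a new offer with $m_j=\hat g_j$. A withdrawal gives $\sigma_j\le\mu_j$. A new offer gives $\sigma_j\le\mu_j+3\eta S$, by (7) and (9). So (8) holds at the next query. By induction, (9) holds for every answer from the reference query on.

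**Step 3: the largest movers settle.** Order the numbers $\mu_j$, $j\in N$, decreasingly. For some $r\le|N|$, the $r$th of them is at least $S/(rH)$, since otherwise their sum would be less than $S$. Note that $k+r\le|F_k|+|N|=n$. Let $j$ be any of the first $r$ players in this order. By the choice of $\eta$,

$$\eta S\le\eta rH\mu_j=\frac{r}{24n}\,\mu_j. \tag{10}$$

Consider the values of $m_j$ and $\sigma_j$ just after the offer step of stage $k+r$. Either $j$ has held this offer since the reference query, or $m_j$ equals an answer received at or after that query. In the first case we use (5). In both cases, there is an answer $\hat g_j^*$ satisfying (9) with

$$\eta\|m_j-\hat g_j^*\|_\infty\le\theta_k\sigma_j. \tag{11}$$

Combining (7), (9), (10) and (11),

$$\mu_j\le\sigma_j+\theta_k\sigma_j+3\eta S\le\tfrac32\sigma_j+\tfrac18\mu_j,$$

so $\mu_j\le2\sigma_j$. By (9), every later answer $\hat g_j$ is within $6S$ of $\hat g_j^*$. Consequently,

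$$\eta\|\hat g_j-m_j\|_\infty\le\theta_k\sigma_j+6\eta S\le\theta_k\sigma_j+\frac{r}{4n}\,\mu_j\le\Big(\theta_k+\frac{r}{2n}\Big)\sigma_j=\theta_{k+r}\,\sigma_j.$$

Player $j$ thus passes every review in stages $k+r,\dots,n$, so $j\in F_{k+r}$. This holds for $r$ players outside $F_k$, which proves the claim. ∎

**Completing the regret bound.** By Lemmas 6 and 7, each committed profile satisfies (4) up to a summable error. Lemma 5(c) then telescopes over the blocks of any window. Appendix A gives the calculation.

## 6 Discussion

**Comparison with Ha (2026a).** The analysis of Ha (2026a) leaves a remainder of order $e^{-c/(\sqrt n\eta)}$ in each round. Fixed-point iteration likewise leaves an exponentially small error in each step. Making either one summable costs a factor $\log T$. Lemma 7 avoids this cost because its procedure terminates, so the step size and the block length stay constant forever.

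The next proposition shows that a new mechanism is needed. Window regret can be linear for Optimistic Hedge, and slowing the players down is not a remedy.

**Proposition 8.**

*(a) Let $T\ge40$ and $\eta'\ge2/T$. In some $2\times2$ game, Optimistic Hedge with common step size $\eta'$ gives one player regret at least $T/150$ on the window $[3T/4,T]$.*

*(b) Consider any play with $Q=\sum_{t<T}\sum_j\|x_j^{t+1}-x_j^t\|_1^2$. Let $W\le T$, and suppose all players have regret at most $R$ on every window of length $W$ in $[1,T]$. Then some $x^t$ is an $\varepsilon$-Nash equilibrium with $\varepsilon=R/W+W\sqrt{2nQ/T}$.*

Suppose a polynomial-time rule guaranteed both $Q\le\operatorname{poly}(d)\,T^{1-c}$ and $R\le\operatorname{poly}(d)\,W^{1-c}$ in two-player games, for some $c>0$. Taking $W\approx T^{c/4}$ in (b) would give a fully polynomial approximation scheme for Nash equilibria. That would put PPAD in P (Chen et al., 2009). Efficient dynamics with a polylogarithmic bound on $Q$, such as those of Farina et al. (2022a), therefore cannot have bounded window regret unless PPAD is in P.

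**Scope.** Lemma 7 uses only (1) and Lemma 5(b), so it holds in smooth games that are not multilinear. Multilinearity is used to answer the queries. The proof of Theorem 1 also applies, after rescaling, to compact convex strategy sets when losses are affine in each player's strategy. An example is an extensive-form game in sequence form. One needs only a regularizer satisfying Lemma 5(a), whose constant then replaces $eL_i$.

**Limitations.** The dependence on $n$ is much worse than the $\sqrt n$ known for regret from round one. The theorem concerns external deviations and does not cover swap regret. The probes amplify observation errors, so accuracy such as (2) is essential to our proof.

The probes are also a form of implicit communication. Daskalakis et al. (2011) point out that players with fine control of their strategies could transmit entire payoff tables. Our rule does not do this. A player learns only its own loss vector at the queried profiles and stores a constant number of vectors. After any change of the game, it recovers at a cost logarithmic in $d_i$.

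## 7 Conclusion

Uncoupled players in any finite general-sum game can keep their regret below one constant on all windows at once, so that every sufficiently long stretch of play is an approximate CCE. The proof turns the implicit mirror step into a finite negotiation, carried out through vanishing perturbations of play. It remains open whether swap regret can be constant on every window under a comparably simple rule, what the optimal dependence on $n$ is, and whether probes can be avoided.

**AI use statement.** This paper was written by an AI system. Its proofs have not been refereed or machine-checked.

## Appendix A. Proof of the main result

**Proof of Theorem 1.** Fix player $i$ and drop its index. Call block $b$ *good* if blocks $b-1$ and $b$ both lie in $I$. The good blocks are consecutive and cover all but at most $3B$ rounds of $I$. Each uncovered round contributes at most $1$ to the regret.

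*One good block.* By Lemma 6, the negotiation in block $b-1$ meets the hypothesis of Lemma 7 with $\tau=\epsilon_{b-1}$. Hence $y^b=\Pi(z^b,m)$, where the last answer $\hat g$ satisfies

$$\eta\|\hat g-m\|_\infty\le\tfrac12\big(\|y^b-z^b\|_1+\epsilon_{b-1}\big).$$

By Lemma 6 and (2), both $\hat g$ and $g^b$ are within $\epsilon_{b-1}/6$ of the player's true loss vector at the committed profile of block $b$. Therefore

$$\eta\|g^b-m\|_\infty\le\tfrac12\|y^b-z^b\|_1+\epsilon_{b-1}.$$

The square of the right-hand side is at most $\frac12\|y^b-z^b\|_1^2+2\epsilon_{b-1}^2$. Lemma 5(c) gives, for every $u\in\Delta_d$,

$$\eta\langle g^b,y^b-u\rangle\le D(u,z^b)-D(u,z^{b+1})+\epsilon_{b-1}^2. \tag{12}$$

*The cost of probing.* In a round $t$ of block $b$, every player is within $2\epsilon_b$ of its committed strategy in $\ell_1$. By (1) and (2), $\|\ell^t-g^b\|_\infty\le2n\epsilon_b$. Thus

$$\begin{aligned}\langle\ell^t,x^t-u^t\rangle&=\langle g^b,y^b-u^t\rangle+\langle\ell^t,x^t-y^b\rangle+\langle\ell^t-g^b,y^b-u^t\rangle\\&\le\langle g^b,y^b-u^t\rangle+5n\epsilon_b.\end{aligned}$$

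Let $\bar u^b$ be the average of $u^t$ over block $b$. Summing over the block and applying (12) with $u=\bar u^b$, the regret in block $b$ is at most

$$\frac B\eta\Big(D(\bar u^b,z^b)-D(\bar u^b,z^{b+1})+\epsilon_{b-1}^2\Big)+5nB\epsilon_b. \tag{13}$$

*Summing over blocks.* For consecutive good blocks,

$$\|\bar u^b-\bar u^{b-1}\|_1\le\frac1B\sum_{t\text{ in block }b}\|u^t-u^{t-B}\|_1.$$

Each increment $u^{t+1}-u^t$ occurs in at most $B$ differences of lag $B$. So the path length of $(\bar u^b)$ is at most $P(u)$. By Lemma 5(a), the divergences in (13) sum to at most $eL(1+P(u))$.

Since $\sum_b\epsilon_b^2<1.1$ and $5\sum_b\epsilon_b<8.3$, we obtain

$$\operatorname{Reg}(I,u)\le\frac B\eta\Big(eL\big(1+P(u)\big)+1.1\Big)+(8.3n+3)B.$$

Finally, $8.3n+3\le10n\le0.3/\eta$, because $n\ge2$ and $1/\eta\ge36n$. As $L\ge1$ and $e+1.4<5$, the total is at most $5BL(1+P(u))/\eta$. ∎

**Proof of Corollary 2.** Fix $i$ and $u\in\Delta_{d_i}$, and put $r_t=\langle\ell_i^t,x_i^t-u\rangle$. For $\lambda>0$, the set $\{t:w_t>\lambda\}$ is a window or is empty. Theorem 1 gives

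$$\sum_tw_tr_t=\int_0^{\max_tw_t}\sum_{t:\,w_t>\lambda}r_t\,d\lambda\le\Gamma\max_tw_t.$$

Now apply (3). Uniform weights on a window give the first statement. ∎

**Proof of Corollary 3.** Apply Theorem 1 to each of the $K$ windows and add the bounds. ∎

**Proof of Corollary 4.** For each action $a$, the player maintains

$$R_a^t=\max\{R_a^{t-1},0\}+\langle\ell_i^t,x_i^t\rangle-\ell_{i,a}^t,\qquad R_a^0=0.$$

This is its largest regret against $a$ over windows ending at $t$. When some $R_a^t$ first exceeds $\Gamma_i$, the player switches permanently to the algorithm of Jun et al. (2017). Against arbitrary losses in $[0,1]^{d_i}$, that algorithm has regret $O(\sqrt{|J|\log(d_iT)})$ on every window $J$ within its first $T$ rounds, simultaneously for all $T$.

By Theorem 1, no switch occurs in self-play of a fixed game. In general, the part of $I$ up to the switch contributes at most $\Gamma_i+1$, and the remainder is covered by the cited bound. ∎

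## Appendix B. Preliminary lemmas

**Proof of Lemma 5.** (a) We have $q\in(1,2]$ and $\nabla\psi(x)_a=eLx_a^{1/L}\in[0,eL]$. At a point with positive coordinates, the Hessian of $\psi$ is diagonal with entries $e\,x_a^{q-2}$. Concavity gives $\sum_ax_a^{2-q}\le d^{\,q-1}\le e$. By Cauchy–Schwarz,

$$\|h\|_1^2\le\Big(\sum_ah_a^2x_a^{q-2}\Big)\Big(\sum_ax_a^{2-q}\Big)\le h^\top\nabla^2\psi(x)\,h.$$

This yields $D(u,z)\ge\frac12\|u-z\|_1^2$ in the relative interior, and on the whole simplex by continuity.

Since $\langle\nabla\psi(z),z\rangle=q\psi(z)$ and $\psi\le eL/q$ on the simplex,

$$D(u,z)=\psi(u)+(q-1)\psi(z)-\langle\nabla\psi(z),u\rangle\le eL.$$

The gradient of $D$ in its first argument is $\nabla\psi(u)-\nabla\psi(z)$, which has sup norm at most $eL$. This gives the Lipschitz bound.

(b) The first-order optimality conditions for $y$ and $z^+$ read, for all $u\in\Delta_d$,

$$\eta\langle m,y-u\rangle\le D(u,z)-D(u,y)-D(y,z), \tag{14}$$

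$$\eta\langle g,z^+-u\rangle\le D(u,z)-D(u,z^+)-D(z^+,z). \tag{15}$$

Add (14) at $u=z^+$ to (15) at $u=y$. By (a),

$$\|y-z^+\|_1^2\le D(z^+,y)+D(y,z^+)\le\eta\langle g-m,y-z^+\rangle.$$

Hölder's inequality gives (b).

(c) Add (14) at $u=z^+$, inequality (15) at the given $u$, and

$$\eta\langle g-m,y-z^+\rangle\le\tfrac{\eta^2}2\|g-m\|_\infty^2+\tfrac12\|y-z^+\|_1^2.$$

The left-hand sides sum to $\eta\langle g,y-u\rangle$. On the right, use $D(z^+,y)\ge\frac12\|y-z^+\|_1^2$ and $D(y,z)\ge\frac12\|y-z\|_1^2$. ∎

**Proof of Lemma 6.** The map $f(s)=\ell_i\big(y^b+s(v-y^b)\big)$ is a polynomial of degree at most $n-1$, and $f(1)=\ell_i(v)$. Lagrange interpolation gives $f(1)=\sum_rc_rf(s_r)$.

The nodes lie in $[0,1]$ and have spacing $\epsilon_b/n$. Hence

$$\sum_r|c_r|\le\sum_{r=0}^{n-1}\frac{(n/\epsilon_b)^{n-1}}{r!\,(n-1-r)!}=\frac{(2n/\epsilon_b)^{n-1}}{(n-1)!}\le\Big(\frac{2e}{\epsilon_b}\Big)^{n-1}.$$

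The last step uses $n^{n-1}/(n-1)!=\prod_{k=1}^{n-1}(1+1/k)^k\le e^{n-1}$.

Every round $t$ of block $b$ has $t\ge b$. By (2), each observation has error at most $(\epsilon_b/6)^n$. Since $2e<6$, the returned vector has error at most $\epsilon_b/6$. ∎

## Appendix C. Proof of Proposition 8

**(a)** Optimistic Hedge plays $x^t\propto\exp\big(-\eta'(\sum_{s<t}\ell^s+\ell^{t-1})\big)$, with $\ell^0=0$. Give player 2 the constant loss vector $(0,\gamma)$, where $\gamma=2/(\eta'T)\le1$. Write $f(v)=1/(1+e^{-v})$. Player 2 puts probability $\pi^t=f(2t/T)$ on its first action for $t\ge2$, and $\pi^1=1/2$.

Let player 1's first action lose $1$ against that action and $0$ otherwise. Let its second action always lose $3/4$. The difference between these two losses in round $t$ is $\delta^t=\pi^t-3/4$. Comparing the sum with an integral, for $t\ge2$,

$$\sum_{s<t}\delta^s+\delta^{t-1}\le\frac T2\,G(2t/T)+\frac12,\qquad G(v)=\log\frac{1+e^v}2-\frac{3v}4.$$

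On $[3/2,2]$ we have $G'=f-3/4>0.06$, and so $G\le G(2)<-0.06$. For $T\ge40$ and $t\in[3T/4,T]$, the displayed sum is therefore negative. Player 1 then plays its first action with probability at least $1/2$, although $\delta^t>0.06$. Its regret against the second action on this window is at least $(T/4)(0.03)\ge T/150$.

**(b)** The interval $[1,T]$ contains at least $T/(2W)$ disjoint windows of length $W$. Within one of them, the squared increments sum to at most $2QW/T$. Let $s$ be its first round. By Cauchy–Schwarz, every round $t$ of that window satisfies

$$\sum_j\|x_j^t-x_j^s\|_1\le\sqrt{nW}\,\sqrt{2QW/T}=W\sqrt{2nQ/T}.$$

A player's one-round regret against a fixed action is the expectation of a $[-1,1]$-valued function under the product distribution. Its values at $x^t$ and $x^s$ therefore differ by at most this amount. Its average over the window is at most $R/W$, so its value at $x^s$ is at most $R/W+W\sqrt{2nQ/T}$. This holds for every player and every action. ∎
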